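\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\bO}{\bar\Omega}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Long-time asymptotics near Couette flow]{A short proof of the long-time asymptotics of the Navier--Stokes equations near Couette flow on the half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Liu, Masmoudi and Zhao: on the half plane with Navier-slip boundary conditions, localized perturbations of the Couette flow of any size converge to a multiple of a self-similar profile. The linear decay follows by duality from a smoothing estimate, and the profile is the limit of a Cauchy sequence. The nonlinear argument needs only the basic energy inequality and its weighted version. The rate of convergence is the same as in the original theorem, while the powers of the Reynolds number are smaller and independent of the weight.
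\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous incompressible fluid in $\R^2_+=\R\times(0,\infty)$, whose velocity $v$ satisfies the Navier-slip conditions $\p_yv_1=1$, $v_2=0$ on $\{y=0\}$. Write $v=(y,0)+u$, where $(y,0)$ is the Couette flow, and $\omega=\p_xu_2-\p_yu_1$. The Navier--Stokes equations with viscosity $\nu>0$ then read
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\p_t\omega+y\p_x\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=(-\p_y,\p_x)\Delta^{-1}\omega,\\
&\omega|_{y=0}=0,\qquad \omega|_{t=0}=\omega_0,
\end{aligned}
\right.
\end{equation}
where $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian.

On $\R^2$ and without background flow, integrable vorticities approach the Oseen vortex. Giga and Kambe \cite{GK} proved this for small data, and Gallay and Wayne \cite{GW05} for all data; the approach through self-similar variables and weighted spaces was developed in \cite{GW02}. Near the Couette flow on $\R^2$, Liu, Zhang and Zhao \cite{LZZ} showed that large localized perturbations approach a multiple of the fundamental solution of the linearized equation. On the half plane, small perturbations were studied by Arbon and Bedrossian \cite{AB}. The asymptotics of large perturbations were determined by Liu, Masmoudi and Zhao \cite{LMZ}, and our aim is to simplify their proof.

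The conserved quantity of \eqref{eq:NS} is the moment $M_2(\omega)=\int_{\R^2_+}y\,\omega\,dx\,dy$. Following \cite{LMZ}, set
\begin{equation}\label{eq:variables}
\omega(t,x,y)=\frac{\Omega(t,X,Y)}{\nu^{3/2}(1+t)^{5/2}},\qquad
X=\frac{x}{\sqrt{\nu(1+t)^3}},\qquad Y=\frac{y}{\sqrt{\nu(1+t)}},
\end{equation}
and $\Omega_0=\Omega(0)$. Then $M_2(\Omega)=M_2(\omega)$, and with $\Delta_t=(1+t)^{-2}\p_X^2+\p_Y^2$ we have
\[
(1+t)\p_t\Omega=\cL\Omega+\frac{\p_X^2\Omega}{(1+t)^2}
+\frac{\p_Y\Delta_t^{-1}\Omega\,\p_X\Omega-\p_X\Delta_t^{-1}\Omega\,\p_Y\Omega}{\nu^{3/2}(1+t)^{5/2}},
\]
where
\[
\cL=\p_Y^2+\tfrac32X\p_X+\tfrac12Y\p_Y+\tfrac52-Y\p_X .
\]
This operator, which always carries the Dirichlet condition, is the self-similar form of the Kolmogorov equation
\begin{equation}\label{eq:K}
\p_tf+y\p_xf=\p_y^2f,\qquad f|_{y=0}=0 .
\end{equation}
More precisely, if $S(t)$ is the semi-group of \eqref{eq:K}, then
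\begin{equation}\label{eq:SL}
\bigl(S(t-1)F_0\bigr)(x,y)=t^{-5/2}\bigl(e^{(\ln t)\cL}F_0\bigr)(t^{-3/2}x,t^{-1/2}y),\qquad t\ge1 .
\end{equation}
We work in the spaces $L^2(m)$ with norm
\[
\|F\|_{L^2(m)}^2=\int_{\R^2_+}(1+X^2+Y^2)^m|F|^2\,dX\,dY .
\]

The first theorem is Theorem 1.1 of \cite{LMZ}.

\begin{thm}[Linear estimates]\label{thm:lin}
Let $m>5$. The equation $\cL\bO=0$ has exactly one solution in $L^2(m)$ with $M_2(\bO)=1$. This solution does not depend on $m$, and all of its derivatives belong to $L^2(m')$ for every $m'$. For all $F_0\in L^2(m)$ and $\tau\ge0$,
\begin{equation}\label{eq:thm1}
\|e^{\tau\cL}F_0-M_2(F_0)\bO\|_{L^2(m)}\le C_me^{-\tau}\|F_0-M_2(F_0)\bO\|_{L^2(m)} .
\end{equation}
\end{thm}

The second is Theorem 1.2 of \cite{LMZ}, with better constants.

\begin{thm}[Nonlinear estimates]\label{thm:nl}
Let $m>5$, $\Omega_0\in L^2(m)$ and $\Lambda=1+\nu^{-3/2}\|\Omega_0\|_{L^2(m)}$. Then \eqref{eq:NS} has a unique solution in $C([0,\infty);L^2(m))\cap L^2_{\rm loc}([0,\infty);H^1_0)$, and
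\begin{equation}\label{eq:thm2}
\|\Omega(t)-M_2(\Omega_0)\bO\|_{L^2(m)}\le C_m(1+t)^{-1}\Lambda^{30}\|\Omega_0\|_{L^2(m)}
\qquad\text{for } t\ge C_m\Lambda^{12}.
\end{equation}
In particular, as $t\to\infty$,
\begin{equation}\label{eq:L1}
\Bigl\|\omega(t)-\frac{M_2(\omega_0)}{\nu^{3/2}(1+t)^{5/2}}\,
\bO\Bigl(\frac{x}{\sqrt{\nu(1+t)^3}},\frac{y}{\sqrt{\nu(1+t)}}\Bigr)\Bigr\|_{L^1}=O\bigl((1+t)^{-3/2}\bigr).
\end{equation}
\end{thm}

\begin{rmk}
In \cite{LMZ}, the exponents $30$ and $12$ are replaced by $15m+14+\epsilon$ and $7m+7+\epsilon$. Since $m>5$ and $\Lambda\ge1$, Theorem \ref{thm:nl} contains that statement. The paper \cite{LMZ} also derives integral formulas for $\bO$ and conjectures an expansion in Airy functions. These are not part of the two theorems, and we do not address them.
\end{rmk}

Let us compare the two proofs. In \cite{LMZ}, the semi-group is written as a contour integral of Airy functions and estimated through their asymptotics. The profile is constructed separately, by solving a convolution equation for its boundary flux. The nonlinear term is controlled by a hypocoercive functional with eleven terms and derivatives up to order three. We dispense with all three steps.

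The linear theory rests on the following estimate.

\begin{prop}\label{prop:gap}
Let $m>5$. The semi-group $e^{\tau\cL}$ preserves $M_2$, and it is bounded on $L^2(m)$, uniformly for $\tau$ in bounded intervals. If $M_2(F_0)=0$, then
\[
\|e^{\tau\cL}F_0\|_{L^2(m)}\le C_me^{-\tau}\|F_0\|_{L^2(m)},\qquad\tau\ge0 .
\]
\end{prop}

We prove it by duality. A solution $\phi$ of the adjoint equation satisfies $\phi=\p_y^2\phi=0$ on the boundary, so that $\phi=cy+O(|x|y+y^3)$. Data with zero moment annihilate the term $cy$, and the scaling of the remainder gives the rate. The necessary bounds on $\phi$ come from the vector field $\p_y+t\p_x$. Although it does not preserve the Dirichlet condition, the boundary term that it creates is an exact $x$-derivative. Once Proposition \ref{prop:gap} is known, the orbits of $e^{\tau\cL}$ are Cauchy, and this produces $\bO$.

For the nonlinear problem, Nash's inequality gives $\|\omega(t)\|_{L^2}=O(t^{-1/2})$, a rate which is critical for the transport by $u$. Comparing $\omega$ with the linear flow on short intervals $[s,(1+\varepsilon)s]$ improves it to $O(t^{-1})$. After that, the nonlinear term is a small force in divergence form, and no estimate of higher derivatives is needed.

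Several ingredients are borrowed. From \cite{LMZ} we keep the variables \eqref{eq:variables}, the conservation of $M_2$, the use of the $L^1$ bound, and the idea of deducing weighted decay from unweighted decay by an energy estimate. A Taylor expansion at the boundary also appears there, applied to the Airy representation. Expanding a test function to reveal the moments of the data is the method of Duoandikoetxea and Zuazua \cite{DZ}; see \cite{IZ} for anisotropic equations. The field $\p_y+t\p_x$ is a standard tool for shear flows, see for instance \cite{CZ}. Step 1 of Lemma \ref{lem:smooth} is an $L^2$ version, with boundary, of the proof of the reverse Poincar\'e inequality for the Kolmogorov operator by Baudoin, Gordina and Mariano \cite{BGM}. The first step of Proposition \ref{prop:u} is Nash's argument \cite{Nash}. No result of these papers is assumed below.

Section \ref{sec:semigroup} contains the linear estimates and the proof of Proposition \ref{prop:gap}. In Section \ref{sec:kernel} we construct $\bO$ and prove Theorem \ref{thm:lin}. Section \ref{sec:apriori} is devoted to a priori bounds for \eqref{eq:NS}, and Section \ref{sec:main} to the proof of Theorem \ref{thm:nl}.

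\smallskip
\noindent\textbf{Notations.}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2_+)$, and $\|\cdot\|_p$ for the $L^p$ norm. The real number $m>5$ is fixed, and the constants $C,c>0$ depend only on $m$ and on the order of the derivatives involved. The symbol $\simeq$ means equivalence up to such constants. For $t\ge1$ we put
\[
\rho_t(x,y)=1+\frac{y^2}{t}+\frac{(x-ty)^2}{t^3}\simeq1+\frac{x^2}{t^3}+\frac{y^2}{t},
\qquad \|f\|_{[t]}=\|\rho_t^{m/2}f\| .
\]
If $f(x,y)=t^{-5/2}F(t^{-3/2}x,t^{-1/2}y)$, then
\begin{equation}\label{eq:norms}
\|f\|_{[t]}\simeq t^{-3/2}\|F\|_{L^2(m)},\qquad M_2(f)=M_2(F).
\end{equation}

\section{The linear semi-group}\label{sec:semigroup}

We shall use the equation
\begin{equation}\label{eq:gen}
\p_tf+y\p_xf+b\cdot\nabla f-\kappa\p_x^2f-\p_y^2f=\dive G,\qquad f|_{y=0}=0,
\end{equation}
in two cases. Either $\kappa=0$ and $b=G=0$, which is \eqref{eq:K}; or $\kappa=1$, $G\in L^2_tL^2(m)$, and $b\in L^2_tL^\infty$ is divergence free. With $\nabla_\kappa=(\kappa\p_x,\p_y)$, solutions are understood in the usual energy class $f\in C_tL^2$, $\nabla_\kappa f\in L^2_tL^2$, and they satisfy
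\begin{equation}\label{eq:energy}
\frac{d}{dt}\|f\|^2+2\|\nabla_\kappa f\|^2=-2\langle G,\nabla f\rangle .
\end{equation}
For $b=G=0$, the solution is given by the contraction semi-group $S_\kappa(t)=e^{\kappa t\p_x^2}S(t)$, which commutes with $\p_x$. The adjoint $S(t)^*$ is conjugate to $S(t)$ by the reflection $x\mapsto-x$, and \eqref{eq:K} is invariant under the scaling
\begin{equation}\label{eq:scaling}
f(t,x,y)\longmapsto f(\lambda^2t,\lambda^3x,\lambda y).
\end{equation}

If $g\in C_c^\infty(\R^2_+)$, then $f=S_\kappa(t)g$ is smooth up to the boundary and rapidly decreasing with all its derivatives. Indeed, each $\p_t^j\p_x^af$ is again a solution with data in $C_c^\infty(\R^2_+)$, the energy estimate propagates polynomial weights, and the equation then controls the $y$-derivatives. The computations below are made for such data and for smooth compactly supported $G$, and they extend by density. For this purpose $b\cdot\nabla f=\dive(bf)$ is counted as part of the force; we use $b\ne0$ only when $f\in C_tL^2(m)$. For example, testing \eqref{eq:gen} against $y$ gives
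\begin{equation}\label{eq:moment}
\frac{d}{dt}M_2(f)=-\int_{\R^2_+}G_2\,dx\,dy\qquad\text{when } b=0 .
\end{equation}

\subsection{The smoothing effect}

\begin{lem}\label{lem:smooth}
For $t>0$, $a\in\N$ and $j\in\{0,1,2\}$,
\begin{equation}\label{eq:smooth2}
\|\p_x^a\p_y^jS(t)g\|\le Ct^{-(3a+j)/2}\|g\| .
\end{equation}
Moreover,
\begin{equation}\label{eq:smoothinf}
t\|S(t)g\|_\infty+t^3\|\p_x\p_yS(t)g\|_\infty+t^{5/2}\|\p_y^3S(t)g\|_\infty\le C\|g\| .
\end{equation}
The same bounds hold for $S(t)^*$.
\end{lem}

\begin{proof}
Let $g\in C_c^\infty(\R^2_+)$ and $f(t)=S(t)g$. Evaluating \eqref{eq:K} on the boundary, we find
\begin{equation}\label{eq:bc2}
f=\p_y^2f=0\qquad\text{on }\{y=0\}.
\end{equation}

\emph{Step 1: first derivatives.} Fix $s\ge0$. The function $q=\p_yf+(t-s)\p_xf$ solves $\p_tq+y\p_xq=\p_y^2q$. On the boundary, \eqref{eq:bc2} gives $q=\p_yf$ and $\p_yq=(t-s)\p_xq$. Hence
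\[
\frac{d}{dt}\|q\|^2+2\|\p_yq\|^2=-2\int_\R(q\,\p_yq)|_{y=0}\,dx=-(t-s)\int_\R\p_x(q^2)|_{y=0}\,dx=0 .
\]
Thus $\|q(t)\|\le\|\p_yf(s)\|$ for $s\le t$. We square, integrate in $s$ and use \eqref{eq:energy}:
\[
\int_0^t\|\p_yf(t)+r\p_xf(t)\|^2\,dr\le\int_0^t\|\p_yf(s)\|^2\,ds\le\tfrac12\|g\|^2 .
\]
For real numbers $\alpha,\beta$, one has $\int_0^t(\alpha+r\beta)^2dr\ge\max(t\alpha^2/4,\,t^3\beta^2/12)$. This proves \eqref{eq:smooth2} when $a+j=1$. Since $\p_x$ commutes with $S$, the semi-group property gives \eqref{eq:smooth2} for all $a$ and $j\le1$.

\emph{Step 2: the second normal derivative.} By \eqref{eq:bc2}, the function $\p_y^2f$ solves the Dirichlet problem \eqref{eq:K} with the source $-2\p_x\p_yf$. Therefore
\begin{equation}\label{eq:duhamel}
\p_y^2f(1)=S(\tfrac12)\p_y^2f(\tfrac12)-2\int_{1/2}^1S(1-r)\p_x\p_yf(r)\,dr .
\end{equation}
The functions in the range of $S(\frac12)^*$ vanish on the boundary, so Step 1 and duality give $\|S(\frac12)\p_yh\|\le C\|h\|$ for $h\in H^1$. Taking $h=\p_yf(\frac12)$ and using Step 1 for both terms of \eqref{eq:duhamel}, we get $\|\p_y^2f(1)\|\le C\|g\|$. The scaling \eqref{eq:scaling} and the semi-group property complete the proof of \eqref{eq:smooth2}.

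\emph{Step 3: pointwise bounds.} By scaling, it suffices to take $t=1$. The one-dimensional inequality $\|h\|_\infty^2\le2\|h\|\|h'\|$, applied in each variable, gives
\[
\|h\|_\infty^4\le C\|h\|\,\|\p_xh\|\,\|\p_yh\|\,\|\p_x\p_yh\| .
\]
Together with \eqref{eq:smooth2}, this bounds the first two terms of \eqref{eq:smoothinf}. It also gives
\[
\|\p_yS(r)h\|_\infty\le Cr^{-3/4}\bigl(\|h\|+\|\p_xh\|\bigr).
\]
Apply $\p_y$ to \eqref{eq:duhamel}, and use this inequality and \eqref{eq:smooth2}. The result is
\[
\|\p_y^3f(1)\|_\infty\le C\Bigl(1+\int_{1/2}^1(1-r)^{-3/4}\,dr\Bigr)\|g\|\le C\|g\| .\qedhere
\]
\end{proof}

\subsection{Decay in $L^2$ by duality}

\begin{lem}\label{lem:dual}
Let $\kappa\in\{0,1\}$, $t>0$ and $f_0\in L^2(m)$. Then
\begin{equation}\label{eq:L1L2}
\|S_\kappa(t)f_0\|\le Ct^{-1}\|f_0\|_1 .
\end{equation}
If $M_2(f_0)=0$, then
\begin{equation}\label{eq:dual}
\|S_\kappa(t)f_0\|\le C\int_{\R^2_+}\bigl(t^{-3}|x|y+t^{-5/2}y^3\bigr)|f_0|\,dx\,dy .
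\end{equation}
\end{lem}

\begin{proof}
As $e^{t\p_x^2}$ is a contraction, we may assume $\kappa=0$. Let $g\in C_c^\infty(\R^2_+)$ with $\|g\|=1$, and let $\phi=S(t)^*g$, so that $\langle S(t)f_0,g\rangle=\langle f_0,\phi\rangle$. The bound $\|\phi\|_\infty\le Ct^{-1}$ gives \eqref{eq:L1L2}. Since $\phi$ satisfies \eqref{eq:bc2}, Taylor's formula and \eqref{eq:smoothinf} yield
\[
|\phi(x,y)-y\,\p_y\phi(0,0)|\le|x|y\,\|\p_x\p_y\phi\|_\infty+\tfrac16y^3\|\p_y^3\phi\|_\infty
\le C\bigl(t^{-3}|x|y+t^{-5/2}y^3\bigr).
\]
If $M_2(f_0)=0$, the term $y\,\p_y\phi(0,0)$ does not contribute to $\langle f_0,\phi\rangle$, and \eqref{eq:dual} follows.
\end{proof}

\subsection{Decay in the weighted space}

The next inequality is the only weighted estimate needed for the evolution, in both the linear and the nonlinear problem. Fix $\mu\in(5,m)$, say $\mu=(m+5)/2$.

\begin{lem}\label{lem:weight}
For $t\ge1$, solutions of \eqref{eq:gen} with data in $L^2(m)$ satisfy
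\begin{equation}\label{eq:weight}
\frac{d}{dt}\|f\|_{[t]}^2+\frac\mu t\|f\|_{[t]}^2
\le\frac Ct\|f\|^2+\frac{C}{\sqrt t}\|b\|_\infty\|f\|_{[t]}^2+C\|G\|_{[t]}^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $\rho=\rho_t$. Since $\p_t+y\p_x$ annihilates both $y$ and $x-ty$,
\[
(\p_t+y\p_x)\rho=-\frac{y^2}{t^2}-\frac{3(x-ty)^2}{t^4}\le-\frac{\rho-1}{t},
\qquad |\nabla\rho|\le Ct^{-1/2}\rho^{1/2}.
\]
Multiply \eqref{eq:gen} by $2\rho^mf$ and integrate. No boundary term appears, and we obtain
\begin{align*}
\frac{d}{dt}\int\rho^mf^2+2\int\rho^m|\nabla_\kappa f|^2
={}&\int f^2(\p_t+y\p_x+b\cdot\nabla)\rho^m-2\int f\,\nabla_\kappa f\cdot\nabla_\kappa\rho^m\\
&-2\int G\cdot(\rho^m\nabla f+f\nabla\rho^m).
\end{align*}
Recall that $G=0$ if $\kappa=0$. Young's inequality absorbs the derivatives of $f$ on the right, and leaves
\[
\frac{d}{dt}\|f\|_{[t]}^2\le-\frac mt\|f\|_{[t]}^2+\frac Ct\int\rho^{m-1}f^2
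+\frac C{\sqrt t}\|b\|_\infty\|f\|_{[t]}^2+C\|G\|_{[t]}^2 .
\]
It remains to use $C\rho^{m-1}\le(m-\mu)\rho^m+C'$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $\kappa\in\{0,1\}$, $1\le s\le t$ and $f_0\in L^2(m)$. Then
\begin{equation}\label{eq:decay}
\|S_\kappa(t-s)f_0\|_{[t]}\le C(s/t)^\gamma\|f_0\|_{[s]}
\end{equation}
holds with $\gamma=0$, and with $\gamma=5/2$ if $M_2(f_0)=0$.
\end{prop}

\begin{proof}
Put $f(t)=S_\kappa(t-s)f_0$. We claim that $\|f(t)\|\le C(s/t)^\gamma\|f_0\|_{[s]}$. If $\gamma=0$ or $t\le2s$, this holds because $S_\kappa$ is a contraction. Otherwise $t-s\ge t/2$, and the claim follows from \eqref{eq:dual} and the Cauchy--Schwarz inequality, since for $m>4$
\[
\|xy\,\rho_s^{-m/2}\|\le Cs^3,\qquad \|y^3\rho_s^{-m/2}\|\le Cs^{5/2}.
\]
Now multiply \eqref{eq:weight} by $t^\mu$ and integrate. As $\mu>2\gamma$,
\[
t^\mu\|f(t)\|_{[t]}^2\le\Bigl(s^\mu+C\int_s^tr^{\mu-1}(s/r)^{2\gamma}\,dr\Bigr)\|f_0\|_{[s]}^2
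\le Ct^\mu(s/t)^{2\gamma}\|f_0\|_{[s]}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Take $\kappa=0$, $s=1$ and $t=e^\tau$ in \eqref{eq:decay}, and use \eqref{eq:SL}, \eqref{eq:norms} and \eqref{eq:moment}.
\end{proof}

\section{The kernel of $\cL$ and the linear theorem}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
\emph{Step 1: existence.} Fix $F_*\in C_c^\infty(\R^2_+)$ with $M_2(F_*)=1$. For $0\le\sigma\le1$, the functions $e^{\sigma\cL}F_*-F_*$ have zero moment and are bounded in $L^2(m)$. By Proposition \ref{prop:gap},
\[
\|e^{(\tau+\sigma)\cL}F_*-e^{\tau\cL}F_*\|_{L^2(m)}\le C(F_*,m)\,e^{-\tau}.
\]
Hence $e^{\tau\cL}F_*$ converges in $L^2(m)$ as $\tau\to\infty$, for every $m>5$. Its limit $\bO$ satisfies $M_2(\bO)=1$ and $e^{\tau\cL}\bO=\bO$. In other words,
\begin{equation}\label{eq:barw}
\bar\omega(t,x,y)=t^{-5/2}\bO(t^{-3/2}x,t^{-1/2}y)
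\end{equation}
solves \eqref{eq:K}, and $\cL\bO=0$. Applying Proposition \ref{prop:gap} to $F_0-M_2(F_0)\bO$ gives \eqref{eq:thm1}.

\emph{Step 2: regularity.} The function $\bO$ is a dilate of $S(1)\bO$. By \eqref{eq:smooth2}, it lies in $H^1_0$, and $\p_X^a\p_Y^j\bO\in L^2$ for all $a$ and $j\le2$. Let $\p$ be $\p_X$ or $\p_Y$. On each unit square $Q$, one-dimensional interpolation gives
\[
\|\p F\|_{L^2(Q)}^2\le C\|F\|_{L^2(Q)}\bigl(\|F\|_{L^2(Q)}+\|\p^2F\|_{L^2(Q)}\bigr).
\]
Summing over the squares with weights, we get $\|\p F\|_{L^2(m)}^2\le C\|F\|_{L^2(2m)}(\|F\|+\|\p^2F\|)$. We deduce first, by induction on $a$, that $\p_X^a\bO$ belongs to every $L^2(m)$, and then that $\p_Y\p_X^a\bO$ does. The remaining derivatives follow, by induction on the order in $Y$, from
\[
\p_Y^2\bO=\bigl(Y\p_X-\tfrac32X\p_X-\tfrac12Y\p_Y-\tfrac52\bigr)\bO .
\]

\emph{Step 3: uniqueness.} Let $F\in L^2(m)$ solve $\cL F=0$ with the Dirichlet condition. We need this only in the very weak sense that $\langle F,\cL^*\Phi\rangle=0$ for all Schwartz functions $\Phi$ vanishing on $\{Y=0\}$, where $\cL^*$ is the formal adjoint. Given $g\in C_c^\infty(\R^2_+)$ and $t_1>1$, the function
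\[
\Phi(t,X,Y)=t^{-1/2}\bigl(S(t_1-t)^*g\bigr)(t^{3/2}X,t^{1/2}Y)
\]
is such a test function, and $t\p_t\Phi=-\cL^*\Phi$. So $\langle F,\Phi(1)\rangle=\langle F,\Phi(t_1)\rangle$. As $g$ is arbitrary, \eqref{eq:SL} shows that $e^{(\ln t_1)\cL}F=F$. Letting $\tau\to\infty$ in \eqref{eq:thm1}, we conclude that $F=M_2(F)\bO$.
\end{proof}

\begin{rmk}
The rate in \eqref{eq:thm1} is attained. Indeed, $\p_t\bar\omega=t^{-7/2}\Psi(t^{-3/2}x,t^{-1/2}y)$, with $\Psi=(\p_Y^2-Y\p_X)\bO$, is a solution of \eqref{eq:K} with zero moment. It is nonzero because $\|\bar\omega(t)\|=t^{-3/2}\|\bO\|$, and \eqref{eq:SL} gives $e^{\tau\cL}\Psi=e^{-\tau}\Psi$.
\end{rmk}

\section{A priori estimates for the nonlinear problem}\label{sec:apriori}

From now on we replace $\omega(t,x,y)$ by $\omega(t-1,\sqrt\nu x,\sqrt\nu y)$. The new function solves \eqref{eq:NS} with $\nu=1$ for $t\ge1$, and \eqref{eq:variables} becomes
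\begin{equation}\label{eq:newvariables}
\omega(t,x,y)=\nu^{-3/2}t^{-5/2}\Omega(t-1,t^{-3/2}x,t^{-1/2}y).
\end{equation}
We set
\[
R=\|\omega(1)\|_{L^2(m)}=\nu^{-3/2}\|\Omega_0\|_{L^2(m)},\qquad \Lambda=1+R,
\]
and assume $R>0$. The equation can be read as \eqref{eq:gen} with $\kappa=1$ in two ways: with $(b,G)=(u,0)$, or with $(b,G)=(0,-u\omega)$.

\subsection{The velocity field and global existence}

\begin{lem}\label{lem:BS}
Let $\omega\in L^2(m)\cap H^1_0$ and $u=(-\p_y,\p_x)\Delta^{-1}\omega$. Then
\begin{gather}
\|u\|_\infty^2+\|\omega\|^2\le C\|\omega\|_1\|\nabla\omega\|,\label{eq:nash}\\
\|u\|\le2\|y\omega\|,\qquad \langle u_2,\omega\rangle=0 .\label{eq:hardy}
\end{gather}
\end{lem}

\begin{proof}
Extend $\omega$ oddly in $y$ and take the Fourier transform, with variable $\xi=(k,\eta)$. Then $|\hat u|=|\hat\omega|/|\xi|$. Splitting the frequencies at $|\xi|=r$ gives
\[
\|u\|_\infty+\|\omega\|\le Cr\|\omega\|_1+Cr^{-1}\|\nabla\omega\|,
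\]
and \eqref{eq:nash} follows by optimizing in $r$. Since $\hat\omega(k,0)=0$, Hardy's inequality gives $\|\hat\omega/\eta\|_{L^2}\le2\|\p_\eta\hat\omega\|_{L^2}$, whence the bound on $\|u\|$. Finally, the real number $\langle u_2,\omega\rangle$ is a real multiple of $i\int k|\xi|^{-2}|\hat\omega|^2d\xi$, so it vanishes.
\end{proof}

On a time interval $I$, the inequality \eqref{eq:nash} shows that $(\omega,\omega')\mapsto u\omega'$ is a bounded bilinear map from $C(I;L^2(m))\cap L^2(I;H^1_0)$ to $L^2(I;L^2(m))$, with norm at most $C|I|^{1/4}$. By \eqref{eq:energy} and \eqref{eq:weight}, the contraction principle gives a unique local solution, which can be continued as long as its $L^2(m)$ norm stays bounded.

Testing the equation against $\omega/\sqrt{\delta^2+\omega^2}$ and letting $\delta\to0$ shows that $\|\omega(t)\|_1$ is non-increasing. With $N(t)=\|\omega(t)\|$, we thus have
\begin{equation}\label{eq:basic}
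\|\omega(t)\|_1\le CR,\qquad \frac{d}{dt}N^2=-2\|\nabla\omega\|^2,\qquad N(1)\le R .
\end{equation}
By \eqref{eq:nash} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:uwindow}
\int_s^{s+h}\|u\|_\infty^2\,dt\le CR\int_s^{s+h}\|\nabla\omega\|\,dt\le CR\,h^{1/2}N(s).
\end{equation}
Hence \eqref{eq:weight} with $b=u$ excludes blow-up, and the solution is global. By \eqref{eq:moment} and \eqref{eq:hardy}, the moment $M=M_2(\omega(t))=\nu^{-3/2}M_2(\Omega_0)$ is constant, and $|M|\le CR$.

\subsection{Decay beyond the parabolic rate}

\begin{prop}\label{prop:u}
For all $s\ge1$,
\begin{equation}\label{eq:udecay}
\int_s^{2s}\|u\|_\infty^2\,dt\le C\Lambda^6s^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:nash} and \eqref{eq:basic}, $(N^2)'\le-cR^{-2}N^4$, and so $N(s)\le CRs^{-1/2}$.

Let $0<\varepsilon\le1$ and $h=\varepsilon s$. The function $w(t)=\omega(t)-S_1(t-s)\omega(s)$ vanishes at $t=s$ and solves \eqref{eq:gen} with $(b,G)=(0,-u\omega)$. Therefore \eqref{eq:energy} and \eqref{eq:uwindow} give
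\[
\|w(s+h)\|^2\le N(s)^2\int_s^{s+h}\|u\|_\infty^2\,dt\le CR^2\varepsilon^{1/2}N(s)^2 .
\]
Choose $\varepsilon=c\Lambda^{-4}$, with $c$ so small that the right side is at most $N(s)^2/16$. Since $N$ is non-increasing, \eqref{eq:L1L2} yields
\[
N(2s)\le N(s+h)\le\frac{CR\Lambda^4}{s}+\frac14N(s).
\]
The sequence $a_n=2^nN(2^n)$ thus satisfies $a_0\le R$ and $a_{n+1}\le CR\Lambda^4+a_n/2$. It follows that $N(s)\le CR\Lambda^4/s$ for all $s\ge1$. Inserting this in \eqref{eq:uwindow} with $h=s$ proves \eqref{eq:udecay}.
\end{proof}

\subsection{The weighted norm at a large time}

\begin{lem}\label{lem:start}
If $T\ge\Lambda^{12}$, then $\|\omega(T)\|_{[T]}\le CR$.
\end{lem}

\begin{proof}
By \eqref{eq:udecay} and the Cauchy--Schwarz inequality on dyadic intervals,
\[
T^{-1/2}\int_1^T\|u\|_\infty\,dt\le CT^{-1/2}\sum_{1\le2^n\le T}\Lambda^32^{n/4}\le C\Lambda^3T^{-1/4}\le C .
\]
Apply \eqref{eq:weight} on $[T+1,2T]$ to the translated solution $f(t)=\omega(t-T)$, with $b(t)=u(t-T)$ and $G=0$. Since $\|f\|\le\|f\|_{[t]}$, Gronwall's inequality gives
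\[
\|\omega(T)\|_{[2T]}\le C\|\omega(1)\|_{[T+1]}\le CR .
\]
We conclude by noting that $\rho_T\simeq\rho_{2T}$.
\end{proof}

\section{Proof of the nonlinear theorem}\label{sec:main}

We first extend Proposition \ref{prop:decay} to forces in divergence form.

\begin{lem}\label{lem:forced}
Let $1\le T\le t$, and let $f$ solve \eqref{eq:gen} on $[T,t]$ with $\kappa=1$, $b=0$ and $f(T)\in L^2(m)$. Assume that $M_2(f(T))=0$, and that $\int_{\R^2_+}G_2\,dx\,dy=0$ at almost every time. Then, with $I_n=[2^nT,2^{n+1}T]\cap[T,t]$,
\[
t^{5/2}\|f(t)\|_{[t]}\le CT^{5/2}\|f(T)\|_{[T]}+C\sum_{n\ge0}\Bigl(\int_{I_n}s^5\|G(s)\|_{[s]}^2\,ds\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $f(t)=S_1(t-T)f(T)+\sum_nf_n(t)$, where $f_n$ is the solution with zero data and with $G$ replaced by $\mathbf 1_{I_n}G$. The sum is finite, and the first term is estimated by \eqref{eq:decay}. Let $t_n$ be the right endpoint of a nonempty $I_n$. By \eqref{eq:weight} and Gronwall's inequality on $I_n$,
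\[
\|f_n(t_n)\|_{[t_n]}^2\le C\int_{I_n}\|G(s)\|_{[s]}^2\,ds .
\]
Moreover $M_2(f_n(t_n))=0$ by \eqref{eq:moment}, and $f_n(t)=S_1(t-t_n)f_n(t_n)$. So \eqref{eq:decay} gives $t^{5/2}\|f_n(t)\|_{[t]}\le Ct_n^{5/2}\|f_n(t_n)\|_{[t_n]}$. Since $t_n\le2s$ for $s\in I_n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
Existence and uniqueness were shown in Section \ref{sec:apriori}. With $\bar\omega$ as in \eqref{eq:barw}, put
\[
\theta(t)=e^{t\p_x^2}\bar\omega(t)=t^{-5/2}\bigl(e^{t^{-2}\p_X^2}\bO\bigr)(t^{-3/2}x,t^{-1/2}y),\qquad t\ge1 .
\]
This is an exact solution of \eqref{eq:gen} with $\kappa=1$ and $b=G=0$, and $M_2(\theta)=1$. For $0\le\sigma\le1$, the Gaussian convolutions $e^{\sigma\p_X^2}$ are uniformly bounded on $L^2$ and $L^\infty$ with any given polynomial weight. We also have $e^{t^{-2}\p_X^2}\bO-\bO=\int_0^{t^{-2}}e^{\sigma\p_X^2}\p_X^2\bO\,d\sigma$. The regularity of $\bO$ and the Sobolev embedding therefore give
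\begin{equation}\label{eq:theta}
\|\theta\|_{[t]}\le Ct^{-3/2},\qquad \|\rho_t^{m/2}\theta\|_\infty\le Ct^{-5/2},\qquad \|\theta-\bar\omega\|_{[t]}\le Ct^{-7/2}.
\end{equation}

The difference $f=\omega-M\theta$ has zero moment and solves \eqref{eq:gen} with $(b,G)=(0,-u\omega)$. By \eqref{eq:hardy}, $\int G_2\,dx\,dy=0$, so Lemma \ref{lem:forced} applies. Let $T=A\Lambda^{12}$, where $A\ge1$ will be chosen below. Fix $t_1\ge T$ and set
\[
E=\sup_{T\le s\le t_1}s^{5/2}\|f(s)\|_{[s]}<\infty .
\]
For $s\in[T,t_1]$, \eqref{eq:hardy} and \eqref{eq:theta} give
\[
\|u\|\le2\|y\omega\|\le2s^{1/2}\|\omega\|_{[s]}\le C\bigl(s^{-2}E+Rs^{-1}\bigr).
\]
Since $G=-uf-Mu\theta$, we deduce that
\[
s^{5/2}\|G\|_{[s]}\le\|u\|_\infty E+CR\|u\|\le\bigl(\|u\|_\infty+CRs^{-2}\bigr)E+CR^2s^{-1}.
\]
By \eqref{eq:udecay}, the $L^2(I_n)$ norm of the right side is at most
\[
C\Lambda^3(2^nT)^{-1/4}E+CR^2(2^nT)^{-1/2}.
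\]
Lemma \ref{lem:start} and \eqref{eq:theta} give $\|f(T)\|_{[T]}\le CR$. Summing over $n$ in Lemma \ref{lem:forced}, we arrive at
\[
E\le CT^{5/2}R+CA^{-1/4}E+CR^2T^{-1/2},
\]
with $C$ independent of $A$ and $t_1$. Choose $A=A(m)$ so that $CA^{-1/4}\le1/2$. Then $E\le C\Lambda^{30}R$. As $t_1$ is arbitrary, the last bound in \eqref{eq:theta} yields
\[
\|\omega(t)-M\bar\omega(t)\|_{[t]}\le C\Lambda^{30}R\,t^{-5/2},\qquad t\ge A\Lambda^{12}.
\]
In view of \eqref{eq:norms} and \eqref{eq:newvariables}, this is \eqref{eq:thm2}.

Finally, by \eqref{eq:variables}, the left side of \eqref{eq:L1} equals $\nu^{-1/2}(1+t)^{-1/2}\|\Omega(t)-M_2(\Omega_0)\bO\|_1$. Since $L^2(m)\hookrightarrow L^1$, the estimate \eqref{eq:L1} follows from \eqref{eq:thm2}.
\end{proof}

\end{document}
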